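\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\re}{\upharpoonright}
\newcommand{\im}{\mathfrak{i}(\mathsf{meager})}
\newcommand{\nonm}{\mathsf{non(meager)}}
\newcommand{\addm}{\mathsf{add(meager)}}
\newcommand{\covm}{\mathsf{cov(meager)}}
\newcommand{\cofm}{\mathsf{cof(meager)}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\cccc}{\mathfrak{c}}
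\newcommand{\dddd}{\mathfrak{d}}

\begin{document}

\title{Non-meager free sets of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\RR$ be a collection of fewer than $\covm$ meager relations on a crowded Polish space $X$, and let $\nonm\leq\kappa\leq\cccc$. We prove in $\ZFC$ that $X$ has a dense Baire $\RR$-free subspace of size $\kappa$. All the bounds are optimal. This improves a theorem of Medini, Repov\v{s} and Zdomskyy, and answers three of their four questions. In particular, the least size of a non-meager independent family is $\nonm$. The remaining question is whether a dense completely Baire free set can always be found. We reduce it to the existence of one dense completely Baire centered family on $\omega$, and we obtain a positive answer from a non-meager P-filter. A negative answer would therefore require large cardinals.
\end{abstract}

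\maketitle

\section{Introduction}

All spaces in this article are separable and metrizable, and the non-empty ones without isolated points are called \emph{crowded}. A \emph{relation} on a set $X$ is a set $R\subseteq X^{n_R}$, where the arity $n_R$ is a positive integer. When $X$ is a space, we call $R$ \emph{meager} if it is meager in $X^{n_R}$. A set $F\subseteq X$ is \emph{$R$-free} if no tuple of pairwise distinct elements of $F$ belongs to $R$. It is \emph{$\RR$-free} if this holds for each member $R$ of the collection $\RR$. A space is \emph{Baire} if none of its non-empty open sets is meager, and \emph{completely Baire} if all its closed subspaces are Baire. The dense Baire subspaces of a space are exactly its \emph{nowhere meager} subsets, that is, those that have non-meager intersection with each non-empty open set.

By a classical theorem of Mycielski \cite{mycielski} and Kuratowski \cite{kuratowski}, countably many meager relations on a crowded Polish space admit a free Cantor set. Banakh and Zdomskyy \cite{bz} found a nowhere meager free set for one binary relation. The strongest results of this kind known to us are the following (see \cite[Sections 4 and 5]{mrz}).

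\begin{theorem}[Medini, Repov\v{s}, Zdomskyy]\label{old}
Let $X$ be a crowded Polish space, and let $\RR$ consist of meager relations on $X$.
\begin{enumerate}
\item If $\RR$ is countable and $\cofm\leq\kappa\leq\cccc$, then $X$ has a dense Baire $\RR$-free subspace of size $\kappa$.
\item If $\dddd=\cccc$ and $|\RR|<\covm$, then $X$ has a dense completely Baire $\RR$-free subspace.
\end{enumerate}
\end{theorem}

The same authors obtained a dense Baire free set when $|\RR|<\addm$, and also when $|\RR|<\covm$ and $\dddd=\cofm$. Our main result (Theorem \ref{main}) shows in $\ZFC$ that part (1) holds whenever
$$
|\RR|<\covm\quad\text{and}\quad\nonm\leq\kappa\leq\cccc.
$$
None of these bounds can be improved. This gives positive answers to Questions 1, 2 and 4 of \cite{mrz}, the last of which concerns independent families (see Theorem \ref{invariant}).

Question 3 of \cite{mrz} asks whether, for countable $\RR$, the conclusion of part (2) is provable in $\ZFC$. We do not settle it completely. We show that ``$\dddd=\cccc$'' can be weakened to the existence of a non-meager P-filter (Corollary \ref{pfilter}), a statement whose failure is not known to be consistent and would require large cardinals. We also show that the general problem is equivalent to its special case about independent families (Theorem \ref{equivalence}). Spaces with isolated points are treated in Section 7.

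The proofs use the block construction behind the theorem of Mycielski and Kuratowski, together with the idea, taken from \cite{bz} and \cite{mrz}, of prescribing a point on a filter-large set of blocks. In those articles, different points of the free set are drawn from different non-meager sets. Here the pattern prescribed on a block depends on the preceding digits of the point, so that a whole copy of a filter is free. The reader should also compare the non-meager Turing independent set of Kumar and Shelah \cite{ks}. Their construction may overlap with the countable case of Lemma \ref{core}, for which we claim no priority.

\section{More notation and terminology}

Subsets of $\omega$ are treated as points of $2^\omega$. For $s\in 2^{<\omega}$, let $[s]=\{x\in 2^\omega:s\subseteq x\}$. We write $x\subseteq^\ast y$ when $x\setminus y$ is finite, and $f\leq^\ast g$ when $f(n)\leq g(n)$ for all sufficiently large $n$.

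A family $\Aa\subseteq 2^\omega$ is \emph{centered} if each of its non-empty finite subfamilies has infinite intersection. All \emph{filters} are proper filters on $\omega$ that contain the cofinite sets, so they are centered and dense in $2^\omega$. A \emph{base} for a filter $\FF$ is a family $\BB\subseteq\FF$ such that each element of $\FF$ contains an element of $\BB$. We call $\FF$ a \emph{P-filter} if for all $x_0,x_1,\ldots\in\FF$ there is $x\in\FF$ such that $x\subseteq^\ast x_n$ for each $n$.

For the cardinals $\addm$, $\covm$, $\nonm$, $\cofm$, $\bbbb$ and $\dddd$ we refer to \cite{blass}. The first four can be computed in any crowded Polish space. We will use the following standard facts (see \cite[Sections 2 and 5]{blass}):
\begin{itemize}
\item $\omega_1\leq\addm=\min\{\bbbb,\covm\}$ and $\covm\leq\dddd$.
\item $\bbbb$ is regular, and there is an unbounded $\leq^\ast$-increasing sequence of length $\bbbb$ consisting of increasing functions.
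\end{itemize}

Preimages under continuous open maps preserve both density and meagerness. Moreover, a countable product of surjections between finite discrete spaces is a continuous open surjection. We will also need the following characterization (see \cite[Corollary 1.9.13]{vanmill}).

\begin{theorem}[Hurewicz]\label{hurewicz}
A space is completely Baire if and only if it has no closed subspace homeomorphic to $\QQQ$.
\end{theorem}

\section{Preliminaries on non-meager filters}

An \emph{interval partition} is a sequence $I=\langle I_n:n\in\omega\rangle$, where $I_n=[k_n,k_{n+1})$ and $0=k_0<k_1<\cdots$. We begin with three known results. See \cite[Th\'eor\`eme 21]{talagrand}, \cite[Theorem 1.2]{marciszewski}, and \cite{jmps} or \cite[Section 4.4]{bj} respectively.

\begin{theorem}[Talagrand]\label{talagrand}
A filter $\FF$ is meager if and only if there is an interval partition $I$ such that each element of $\FF$ meets all but finitely many $I_n$.
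\end{theorem}

\begin{theorem}[Marciszewski]\label{marciszewski}
A filter is completely Baire if and only if it is a non-meager P-filter.
\end{theorem}

\begin{theorem}[Just, Mathias, Prikry, Simon]\label{jmps}
If $\bbbb<\dddd$ or $\cof([\dddd]^\omega)=\dddd$, then there is a non-meager P-filter.
\end{theorem}

Here $\cof([\dddd]^\omega)$ is the cofinality of the countable subsets of $\dddd$ under inclusion. It equals $\dddd$ if $\dddd=\cccc$ or $\dddd<\aleph_\omega$, and it can exceed $\dddd$ only if there is an inner model with large cardinals. In the case $\bbbb<\dddd$ we need to know the size of a base, so we recall the standard argument.

\begin{lemma}\label{tower}
If $\bbbb<\dddd$, then some non-meager P-filter has a base of size at most $\bbbb$.
\end{lemma}
\begin{proof}
Let $\langle f_\alpha:\alpha\in\bbbb\rangle$ be an unbounded $\leq^\ast$-increasing sequence of increasing functions. It is not dominating, so there is an increasing $g\in\omega^\omega$ such that each set $A_\alpha=\{n:f_\alpha(n)<g(n)\}$ is infinite. These sets are $\subseteq^\ast$-decreasing, and $\bbbb$ is regular and uncountable. Hence $\{A_\alpha\setminus j:\alpha\in\bbbb,\ j\in\omega\}$ is a base for a P-filter $\FF$.

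Suppose that $\FF$ is meager, and let $I_n=[k_n,k_{n+1})$ be as in Theorem \ref{talagrand}. Set $g'(m)=g(k_{n+2})$ for $m\in I_n$. Given $\alpha$, for all large $n$ we can pick $i\in A_\alpha\cap I_{n+1}$, and then $f_\alpha(m)\leq f_\alpha(i)<g(i)\leq g'(m)$ for $m\in I_n$. Thus $g'$ bounds every $f_\alpha$, which is a contradiction.
\end{proof}

Given an interval partition $I$, define $\pi_I:2^\omega\longrightarrow 2^\omega$ by
$$
\pi_I(y)=\{n\in\omega:I_n\subseteq y\}.
$$
This map is a product of surjections $2^{I_n}\longrightarrow 2$, so it is continuous, open and onto. It preserves finite intersections, inclusions and cofiniteness, and $\pi_I(\varnothing)=\varnothing$. Therefore $\pi_I^{-1}[\FF]$ is a filter whenever $\FF$ is. The next lemma is responsible for the bound $\nonm$ in our main result.

\begin{lemma}\label{small}
Let $I$ be an interval partition and let $\UU$ be an ultrafilter. Then $\pi_I^{-1}[\UU]$ has size $\cccc$, and it contains a nowhere meager subset of $2^\omega$ of size $\nonm$.
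\end{lemma}
\begin{proof}
Write $\pi=\pi_I$ and $\GG=\pi^{-1}[\UU]$. Since $\pi$ is onto and $|\UU|=\cccc$, we have $|\GG|=\cccc$. Consider
$$
P=\{(y_0,y_1)\in 2^\omega\times 2^\omega:\pi(y_0)\cup\pi(y_1)=\omega\}.
$$
We can identify $P$ with $\prod_{n\in\omega}P_n$, where $P_n$ consists of the pairs $(u,v)$ of subsets of $I_n$ such that $u=I_n$ or $v=I_n$. In particular, $P$ is a Cantor set. Each $P_n$ projects onto $2^{I_n}$ in both coordinates, so the two projections $p_0,p_1:P\longrightarrow 2^\omega$ are continuous and open.

Choose $Y\subseteq P$ of size $\nonm$ that is non-meager in $P$, and let $Y_i=Y\cap p_i^{-1}[\GG]$ for $i\in 2$. Because $\UU$ is an ultrafilter, $Y=Y_0\cup Y_1$. Fix $i$ such that $Y_i$ is non-meager in $P$. As $Y_i\subseteq p_i^{-1}[p_i[Y_i]]$, the set $p_i[Y_i]\subseteq\GG$ is non-meager in $2^\omega$.

Let $N$ consist of all finite modifications of elements of $p_i[Y_i]$. Then $N\subseteq\GG$, $N$ is non-meager, and $|N|=\nonm$. For each $s\in 2^{<\omega}$, the set $N$ is covered by finitely many translates of $N\cap [s]$. Hence $N$ is nowhere meager.
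\end{proof}

\begin{lemma}\label{pullback}
Let $I$ be an interval partition. If $\Aa\subseteq 2^\omega$ is dense and completely Baire, then so is $\pi_I^{-1}[\Aa]$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_I$. Density holds because $\pi$ is open. If $\pi^{-1}[\Aa]$ is not completely Baire, then it contains a closed copy $Q$ of $\QQQ$ by Theorem \ref{hurewicz}. Let $K$ be the closure of $Q$ in $2^\omega$, so that $Q=K\cap\pi^{-1}[\Aa]$. Then $\pi[Q]=\pi[K]\cap\Aa$ is a non-empty countable closed subspace of $\Aa$. Being Baire, it has an isolated point $a$. Now $Q\cap\pi^{-1}(a)=K\cap\pi^{-1}(a)$ is a non-empty compact open subset of $Q$, and $\QQQ$ has no such subsets.
\end{proof}

\section{Nowhere meager free sets}

In this section we prove Theorem \ref{main}. Most of the work is done by Lemma \ref{core}, which we prove after deducing the theorem from it.

A \emph{predictor} is a sequence $b=\langle b_n:n\in\omega\rangle$ of functions $b_n:2^{k_n}\longrightarrow 2^{k_{n+1}}$, where $0=k_0<k_1<\cdots$ and $b_n(s)$ extends $s$ for each $s\in 2^{k_n}$. Denote by $I^b$ the associated interval partition. The set of stages at which $b$ predicts $x\in 2^\omega$ correctly is
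$$
\gamma_b(x)=\{n\in\omega:x\re k_{n+1}=b_n(x\re k_n)\}.
$$

\begin{lemma}\label{straighten}
For each predictor $b$ there is a homeomorphism $h:2^\omega\longrightarrow 2^\omega$ such that $\gamma_b=\pi_{I^b}\circ h$. In particular, $h$ maps $\gamma_b^{-1}[\Aa]$ onto $\pi_{I^b}^{-1}[\Aa]$ for every $\Aa\subseteq 2^\omega$.
\end{lemma}
\begin{proof}
For $i\in [k_n,k_{n+1})$, declare $h(x)(i)=1$ exactly when $x(i)=b_n(x\re k_n)(i)$. This gives $\gamma_b=\pi_{I^b}\circ h$. Since $h(x)\re k_n$ depends only on $x\re k_n$, the map $h$ is continuous. If $i$ is the first place where $x$ and $y$ differ, then $h(x)(i)\neq h(y)(i)$. So $h$ is injective, and it induces a permutation of each finite set $2^{k_n}$. It follows that the range of $h$ is dense, and $h$ is a homeomorphism by compactness.
\end{proof}

\begin{lemma}\label{core}
Let $\RR$ be a collection of meager relations on $2^\omega$.
\begin{enumerate}
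\item\label{coreadd} If $|\RR|<\addm$, then there is a predictor $b$ such that $\gamma_b^{-1}[\Aa]$ is $\RR$-free for every centered family $\Aa$.
\item\label{corecov} If $|\RR|<\covm$ and $\FF$ is a filter with a base of size less than $\covm$, then there are a predictor $b$ and an ultrafilter $\UU\supseteq\FF$ such that $\gamma_b^{-1}[\UU]$ is $\RR$-free.
\end{enumerate}
\end{lemma}

As in \cite{bz} and \cite{mrz}, a routine argument lets us work in $2^\omega$.

\begin{lemma}\label{cantor}
Let $\RR$ be a collection of meager relations on a crowded Polish space $X$. Then there is a collection $\RR'$ of at most $|\RR|+1$ meager relations on $2^\omega$ such that each dense $\RR'$-free subset of $2^\omega$ is homeomorphic to a dense $\RR$-free subset of $X$.
\end{lemma}
\begin{proof}
The space $X$ has a dense subspace $B$ homeomorphic to $\omega^\omega$ (see \cite[Section 2]{mrz}). Identify $B$ with the set of infinite subsets of $\omega$. For $R\in\RR$, the relation $R\cap B^{n_R}$ is meager in $B^{n_R}$ by the density of $B$ in $X$, hence it is meager in $(2^\omega)^{n_R}$. Let $\RR'$ consist of these relations and of the unary relation $2^\omega\setminus B$. A dense $\RR'$-free subset of $2^\omega$ is then a dense subset of $B$, and it is $\RR$-free when regarded as a subset of $X$.
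\end{proof}

\begin{theorem}\label{main}
Let $X$ be a crowded Polish space, let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$, and let $\nonm\leq\kappa\leq\cccc$. Then some $F\subseteq X$ has all of the following properties:
\begin{itemize}
\item $F$ is dense in $X$ and Baire.
\item $F$ is $\RR$-free.
\item $|F|=\kappa$.
\end{itemize}
When $\kappa=\cccc$, one can also make $F$ homeomorphic to a filter.
\end{theorem}
\begin{proof}
By Lemma \ref{cantor}, we may assume that $X=2^\omega$. Apply Lemma \ref{core}(\ref{corecov}) to the filter of cofinite sets, obtaining $b$ and $\UU$ such that $G=\gamma_b^{-1}[\UU]$ is $\RR$-free. By Lemma \ref{straighten}, a homeomorphism of $2^\omega$ maps $G$ onto the filter $\pi_{I^b}^{-1}[\UU]$. Lemma \ref{small} now shows that $|G|=\cccc$ and that $G$ contains a nowhere meager subset $N$ of $2^\omega$ of size $\nonm$. Any $F$ of size $\kappa$ with $N\subseteq F\subseteq G$ is nowhere meager and $\RR$-free. When $\kappa=\cccc$, take $F=G$.
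\end{proof}

The theorem is optimal for every crowded Polish space $X$. Indeed, the size of a non-meager subset of $X$ lies between $\nonm$ and $\cccc$. Furthermore, as observed in \cite[Section 8]{mrz}, a cover of $X$ by $\covm$ meager sets is a collection of unary relations with no non-empty free set.

\begin{proof}[Proof of Lemma \ref{core}]
Let $C$ be a closed nowhere dense relation on $2^\omega$ of arity $m$. Call a function $e:2^k\longrightarrow 2^{k'}$ \emph{good for $C$} if
$$
C\cap\big([e(s_0)]\times\cdots\times [e(s_{m-1})]\big)=\varnothing
$$
for all pairwise distinct $s_0,\ldots,s_{m-1}\in 2^k$. For a predictor $b$, set
$$
S_b(C)=\{n\in\omega:b_n\text{ is good for }C\}.
$$

\smallskip
\noindent\textbf{Claim 1.} Let $\DD$ be a finite collection of closed nowhere dense relations on $2^\omega$, and let $k\in\omega$. Then there are $k'>k$ and $e:2^k\longrightarrow 2^{k'}$ such that $e(s)$ extends $s$ for each $s$, and $e$ is good for each $C\in\DD$.

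\smallskip
Let $T=\prod_{s\in 2^k}[s]$. For $C\in\DD$ of arity $m$ and pairwise distinct $s_0,\ldots,s_{m-1}\in 2^k$, the map $T\longrightarrow (2^\omega)^m$ given by $t\mapsto (t_{s_0},\ldots,t_{s_{m-1}})$ is continuous and open. So the preimage of $C$ under this map is closed and nowhere dense. There are finitely many such preimages, hence some non-empty open subset of $T$ misses all of them. This open set contains a box $\prod_{s\in 2^k}[e(s)]$ in which all the $e(s)$ have the same length $k'>k$. This proves the claim.

\smallskip
\noindent\textbf{Claim 2.} Let $x_0,\ldots,x_{m-1}\in 2^\omega$ be pairwise distinct, where $m$ is the arity of $C$. If $S_b(C)\cap\bigcap_{i\in m}\gamma_b(x_i)$ is infinite, then $(x_0,\ldots,x_{m-1})\notin C$.

\smallskip
Pick $n$ in this intersection, large enough that the sequences $s_i=x_i\re k_n$ are pairwise distinct. Then $x_i\in [b_n(s_i)]$ for each $i$, and $b_n$ is good for $C$. The claim follows.

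\smallskip
We now prove (\ref{coreadd}). For each $m$, the union of the $m$-ary members of $\RR$ is meager. So there are closed nowhere dense relations $C_j$ for $j\in\omega$ such that each $R\in\RR$ is covered by the $C_j$ of arity $n_R$. Using Claim 1, recursively choose $b_n$ to be good for $C_0,\ldots,C_n$. Then each $S_b(C_j)$ is cofinite. If $\Aa$ is centered, Claim 2 shows that $\gamma_b^{-1}[\Aa]$ is $C_j$-free for every $j$. Hence it is $\RR$-free.

To prove (\ref{corecov}), fix a base $\BB$ for $\FF$ with $|\BB|<\covm$. Also fix a collection $\CC$ of fewer than $\covm$ closed nowhere dense relations such that each $R\in\RR$ is covered by members of $\CC$ of arity $n_R$.

The finite initial segments of predictors form a tree in which every node has countably infinitely many immediate successors. Thus the set $W$ of all predictors, topologized as the set of branches of this tree, is homeomorphic to $\omega^\omega$. For finite $\DD\subseteq\CC$, $B\in\BB$ and $j\in\omega$, let
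$$
U(\DD,B,j)=\{b\in W:\text{for some }n\in B\setminus j,\ b_n\text{ is good for every }C\in\DD\}.
$$
This set is open. To see that it is dense, take a node of length $\ell$ and pick $n\in B$ with $n\geq\max\{\ell,j\}$. Extend the node arbitrarily to length $n$, and then choose $b_n$ by Claim 1.

There are fewer than $\covm$ sets $U(\DD,B,j)$, so some predictor $b$ belongs to all of them. This means that $\FF\cup\{S_b(C):C\in\CC\}$ is centered. Extend this family to an ultrafilter $\UU$. For $C\in\CC$ and $x_0,\ldots,x_{m-1}\in\gamma_b^{-1}[\UU]$, the set $S_b(C)\cap\bigcap_{i\in m}\gamma_b(x_i)$ belongs to $\UU$, so it is infinite. By Claim 2, $\gamma_b^{-1}[\UU]$ is $\CC$-free, hence $\RR$-free.
\end{proof}

\section{Dense completely Baire free sets}

We now show that a single family of subsets of $\omega$ suffices to produce dense completely Baire free sets for all collections of fewer than $\covm$ meager relations.

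\begin{theorem}\label{maincb}
Assume that some centered family is dense in $2^\omega$ and completely Baire. Let $X$ be a crowded Polish space, and let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then some $F\subseteq X$ has both of the following properties:
\begin{itemize}
\item $F$ is dense in $X$ and completely Baire.
\item $F$ is $\RR$-free.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{cantor}, we may assume that $X=2^\omega$. It is enough to find a predictor $b$ and a dense completely Baire $\Aa\subseteq 2^\omega$ such that $F=\gamma_b^{-1}[\Aa]$ is $\RR$-free, because $F$ is then dense and completely Baire by Lemmas \ref{pullback} and \ref{straighten}.

If $|\RR|<\addm$, let $\Aa$ be the centered family from the assumption, and let $b$ be given by Lemma \ref{core}(\ref{coreadd}).

Otherwise, we have $\addm\leq|\RR|<\covm$. Since $\addm$ is the minimum of $\bbbb$ and $\covm$, it follows that $\bbbb<\covm\leq\dddd$. By Lemma \ref{tower}, there is a non-meager P-filter $\Aa$ with a base of size less than $\covm$. It is dense, and it is completely Baire by Theorem \ref{marciszewski}. Lemma \ref{core}(\ref{corecov}) yields $b$ and $\UU\supseteq\Aa$ such that $\gamma_b^{-1}[\UU]$ is $\RR$-free. Its subset $\gamma_b^{-1}[\Aa]$ is then $\RR$-free as well.
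\end{proof}

\begin{corollary}\label{pfilter}
Assume that there is a non-meager P-filter. Then every collection of fewer than $\covm$ meager relations on a crowded Polish space has a dense completely Baire free set, which can be taken homeomorphic to a non-meager P-filter.
\end{corollary}
\begin{proof}
By Theorem \ref{marciszewski}, a non-meager P-filter can serve as the centered family in Theorem \ref{maincb}. With this choice, $\Aa$ is a filter in both cases of the proof. So $F$ is homeomorphic to the completely Baire filter $\pi_{I^b}^{-1}[\Aa]$, and Theorem \ref{marciszewski} applies again.
\end{proof}

By Theorem \ref{jmps}, the corollary contains Theorem \ref{old}(2). It also applies whenever $\bbbb<\dddd$ or $\dddd<\aleph_\omega$. For example, it applies in the Sacks and random models, where $\dddd<\cccc$. The free set that it provides is a topological group, and it is countable dense homogeneous by \cite{hh}.

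\section{Applications to independent families}

For $x\subseteq\omega$, write $x^1=x$ and $x^0=\omega\setminus x$. For $1\leq n<\omega$ and $\nu\in 2^n$, let $R_\nu$ be the set of all $(x_0,\ldots,x_{n-1})\in (2^\omega)^n$ such that $\bigcap_{i\in n}x_i^{\nu(i)}$ is finite. The \emph{independent families} are the subsets of $2^\omega$ that are free for all the countably many relations $R_\nu$. Each $R_\nu$ is meager, since for fixed $j\in\omega$ the condition $\bigcap_{i\in n}x_i^{\nu(i)}\subseteq j$ defines a closed nowhere dense set.

The least size of a non-meager independent family was introduced in \cite[Section 8]{mrz} under the name $\im$, and shown there to lie between $\nonm$ and $\cofm$. We can now compute it.

\begin{theorem}\label{invariant}
There is a nowhere meager independent family of size $\kappa$ if and only if $\nonm\leq\kappa\leq\cccc$. In particular, $\im=\nonm$.
\end{theorem}
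\begin{proof}
The inequalities are necessary by the definition of $\nonm$. For the converse, apply Theorem \ref{main} to the relations $R_\nu$.
\end{proof}

A dense completely Baire independent family was constructed in \cite[Theorem 26]{kmz} under Martin's Axiom for countable posets, and in \cite[Section 6]{mrz} under $\dddd=\cccc$. The next theorem weakens the hypothesis further, and it shows that this application is as strong as the general result.

\begin{theorem}\label{equivalence}
The following statements are equivalent, and they hold if there is a non-meager P-filter:
\begin{enumerate}
\item\label{e1} Some centered family is dense in $2^\omega$ and completely Baire.
\item\label{e2} Some independent family is dense in $2^\omega$ and completely Baire.
\item\label{e3} Every countable collection of meager relations on a crowded Polish space has a dense completely Baire free set.
\item\label{e4} Every collection of fewer than $\covm$ meager relations on a crowded Polish space has a dense completely Baire free set.
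\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(\ref{e1})\rightarrow(\ref{e4})$ is Theorem \ref{maincb}, and $(\ref{e4})\rightarrow(\ref{e3})$ holds because $\covm$ is uncountable. The relations $R_\nu$ give $(\ref{e3})\rightarrow(\ref{e2})$. Independent families are centered, so $(\ref{e2})\rightarrow(\ref{e1})$. Finally, a non-meager P-filter witnesses (\ref{e1}) by Theorem \ref{marciszewski}.
\end{proof}

\section{Arbitrary Polish spaces}

Isolated points can be handled by the method of \cite[Section 3]{bz}.

\begin{theorem}\label{polish}
Let $X$ be a Polish space, and let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then $X$ has a dense Baire $\RR$-free subspace $F$. Moreover, each of the following can be arranged separately:
\begin{itemize}
\item If the isolated points are not dense in $X$ and $\nonm\leq\kappa\leq\cccc$, then $|F|=\kappa$.
\item If the statements of Theorem \ref{equivalence} hold, then $F$ is completely Baire.
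\end{itemize}
\end{theorem}
\begin{proof}
Let $E$ be the countable set of isolated points of $X$, and let $Z=X\setminus\cl(E)$. A point of $E^n$ is isolated in $X^n$, so it belongs to no meager relation. If $Z$ is empty, the discrete space $F=E$ is therefore as required. Assume from now on that $Z$ is non-empty, in which case it is a crowded Polish space.

For $R\in\RR$, a non-empty $a\subseteq n_R$ and $p\in E^{n_R\setminus a}$, let
$$
R_p=\{q\in Z^a:p\cup q\in R\}.
$$
The map $q\mapsto p\cup q$ embeds $Z^a$ as an open subspace of $X^{n_R}$. So $R_p$ can be regarded as a meager relation on $Z$ of arity $|a|$. There are fewer than $\covm$ such relations. Let $F'\subseteq Z$ be a free set for all of them, given by Theorem \ref{main} or Theorem \ref{maincb} as appropriate, and put $F=E\cup F'$.

The set $F$ is dense in $X$, and it is the topological sum of $F'$ and a countable discrete space. Hence $F$ is Baire, $|F|=|F'|$, and $F$ is completely Baire if $F'$ is. Finally, suppose that some $R\in\RR$ contains a tuple $x$ of pairwise distinct elements of $F$. Then $a=\{i\in n_R:x(i)\in F'\}$ is non-empty, and $x\re a\in R_p$ for $p=x\re (n_R\setminus a)$. This contradicts the choice of $F'$.
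\end{proof}

The hypothesis on isolated points is the one used in \cite[Theorem 1]{bz}. It cannot be weakened to the uncountability of $X$, which is what appears in \cite[Section 7]{mrz}. Indeed, if $E$ is dense, then $X\setminus E$ is a meager unary relation whose free sets are all countable.

\section{Open questions}

By Theorem \ref{equivalence}, what remains of \cite[Question 3]{mrz} can be stated without mentioning relations.

\begin{question}\label{qzfc}
Does $\ZFC$ prove that some centered family is dense in $2^\omega$ and completely Baire?
\end{question}

A model with no such family would contain no non-meager P-filter. By Theorem \ref{jmps}, it would satisfy $\aleph_\omega<\bbbb=\dddd<\cof([\dddd]^\omega)\leq\cccc$. Whether non-meager P-filters exist in $\ZFC$ is a problem that goes back to \cite{jmps}, and it is reported as open in \cite{medini}. We do not know whether Question \ref{qzfc} is that problem in another form.

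\begin{question}
Does the existence of a dense completely Baire centered family imply the existence of a non-meager P-filter?
\end{question}

\end{document}
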